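\documentclass[floatfix,amsmath,amssymb,10pt]{revtex4}
\begin{document}
\newcommand{\eq}[2]{\begin{equation}\label{#1}#2\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\GB}{\mathcal G}

\title{Semi-classical Degravitation: Exact Filter Functions and a No-go Theorem for Unitary Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Degravitation requires Newton's constant to vanish for sources of very long wavelength. Patil proposed that this could result from integrating out a non-local scalar field, and gave scheme dependent evidence in one example. In this report we determine which filters matter loops can produce. We first prove that no unitary, Poincar\'e invariant field theory with a local stress tensor can degravitate, whatever its couplings or spectrum. We then compute the filter induced by a scalar with an arbitrary kinetic function, free of scheme dependence, and invert the result. Every filter compatible with a positive spectral representation for the graviton is induced by an explicit kinetic function, with a hard graviton mass arising as a limit. In particular, the operator $\Delta e^{-(m^2/\Delta)^p}$, with $\Delta=-\nabla^2$ and $1<p<2$, yields the resonance filter of index $\alpha=2-p$, whereas Patil's example $p=1$ yields only a logarithm. A pair of fields with opposite curvature couplings also removes the spin 0 ghost from the linearized exchange amplitude. Finally, we solve the non-linear equations for de Sitter space. The resonance filter alone does not screen a large cosmological constant, but the same field with a small Gauss--Bonnet coupling screens an arbitrarily large positive one.
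\end{abstract}

\maketitle

\section{Preliminary Remarks}

The vacuum energy expected from quantum field theory exceeds the one inferred from cosmology by sixty or more orders of magnitude \cite{weinberg}. Degravitation \cite{dgs,addg} addresses this cosmological constant (CC) problem by proposing that the energy is present, but that gravity does not respond to it because Newton's constant acts as a high-pass filter. At Euclidean momentum $q$, the standard family of filters is \cite{dvali,dhk}
\eq{res}{8\pi G_N(q^2)=\frac{1}{M^2}\,\frac{1}{1+(L^2q^2)^{\alpha-1}},\qquad 0\le\alpha<1,}
where $M$ is the reduced Planck mass and $L$ is the filter scale. The case $\alpha=0$ is that of massive gravity, and $\alpha=1/2$ that of the DGP model \cite{dgp}.

Patil \cite{patil} asked whether such a filter can be induced in four dimensions by matter loops. The idea is attractive because the effective action of a covariant matter theory comes with its own non-linear completion and Bianchi identities. He considered a scalar with kinetic operator $\Delta e^{-m^2/\Delta}$, computed how the Einstein--Hilbert coupling depends on an infrared (IR) cut-off, and replaced the cut-off by the d'Alembertian. One choice of cut-off gave (\ref{res}) with $\alpha=0$, and another gave a logarithm. He left open both this scheme dependence and the general question of which field contents can degravitate.

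Several results bear on these questions. Covariant actions that encode a prescribed filter can be written down by hand \cite{barvinsky}. The one loop form factors of ordinary fields are known \cite{bv,gs}, and Maggiore \cite{maggiore} showed that they cannot supply a cosmologically relevant non-locality. Filtering the Einstein equations without changing their tensor structure introduces a scalar ghost \cite{dhk,jmm}. More generally, Niedermann and Padilla \cite{np} showed that a unitary linear exchange amplitude cannot both screen vacuum energy and reduce to that of general relativity (GR) at short distances. Their argument allows resonant gravitons with the Fierz--Pauli tensor structure, and \cite{maggiore} covers neither strongly coupled nor non-local matter. Recently Guo \cite{guo} proved that the two point function of a unitary stress tensor has no spin 2 weight exactly at zero mass. The filters (\ref{res}) with $\alpha>0$ come from a continuum that accumulates at zero mass, which that theorem allows. To our knowledge, then, a matter induced filter of the form (\ref{res}) has been neither derived nor excluded. We will exclude it for unitary local matter, and derive it for non-local matter.

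\section{Filters and exchange amplitudes}

We first define the filter without reference to a renormalization scale. The Euclidean effective action is
\eq{gamma}{\Gamma[g]=\int d^4x\sqrt g\,\Bigl(\rho-\frac{M^2}{2}R\Bigr)+W[g],}
where $W$ results from integrating out the matter. The metric is classical throughout. Until section VII we choose $\rho$ so that flat space is a solution, and treat any other energy as a source. Diffeomorphism invariance then restricts the quadratic action for $g_{ab}=\delta_{ab}+h_{ab}$ to the form
\eq{quad}{\Gamma^{(2)}=\frac18\int\frac{d^4q}{(2\pi)^4}\;q^2\,h^*\Bigl[M_2^2(q^2)P^{(2)}-2M_0^2(q^2)P^{(0)}\Bigr]h.}
Here $P^{(0)}_{abcd}=\frac13\pi_{ab}\pi_{cd}$ and $P^{(2)}_{abcd}=\pi_{a(c}\pi_{d)b}-P^{(0)}_{abcd}$, with $\pi_{ab}=\delta_{ab}-q_aq_b/q^2$. The exchange amplitude between conserved sources is
\eq{amp}{\mathcal A=\frac{T_{ab}T'_{ab}-\frac13TT'}{q^2M_2^2(q^2)}-\frac{TT'}{6q^2M_0^2(q^2)}.}
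In GR, $M_2^2=M_0^2=M^2$. We identify the filter as $8\pi G_N(q^2)=1/M_2^2(q^2)$, and say that the matter \emph{degravitates} if $M_2^2(q^2)\to\infty$ as $q\to0$.

Unitarity constrains both terms of (\ref{amp}) \cite{dvali}. Recall that a Stieltjes function has the form $c+\int_{[0,\infty)}d\nu(s)/(y+s)$ with $c\ge0$ and $\nu\ge0$, and that a non-zero function $\varphi(y)$ is Stieltjes if and only if $1/(y\varphi(y))$ is \cite{ssv}. The spin 2 propagator $1/(q^2M_2^2)$ therefore has a positive spectral representation, and behaves as $1/(M^2q^2)$ at large $q$, exactly when
\eq{adm}{M_2^2(q^2)=M^2+\int\frac{d\nu(s)}{q^2+s},\qquad \nu\ge0,\qquad\int\frac{d\nu(s)}{1+s}<\infty.}
We call these filters \emph{admissible}. They include (\ref{res}), and they degravitate if and only if $\int d\nu/s=\infty$. An atom of $\nu$ at $s=0$ is a hard graviton mass.

A degravitating filter leaves no massless graviton, and massive spin 2 states contribute only to the first term of (\ref{amp}). The second term must then be due to scalars, and for finite positive $M_0^2$ it has the sign of a ghost. The ghost free theories of \cite{dvali,dhk} have $1/M_0^2=0$.

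\section{The Strategy}

In section IV we show that unitary local matter always leaves $M_2^2(0)$ finite, so that some departure from ordinary field theory is necessary. In section V we compute $M_2^2$ and $M_0^2$ for a scalar with an arbitrary non-local kinetic term, which removes the scheme dependence of \cite{patil}. In section VI we realize every admissible filter and remove the ghost. In section VII we go beyond the linear approximation and study the response to a large CC. As in \cite{patil}, our non-local fields are defined by their Euclidean determinants, and we do not propose a microscopic origin for them.

\section{Unitary matter cannot degravitate}

Consider a matter theory with a positive Hilbert space, a unique Poincar\'e invariant vacuum, and energy-momentum spectrum in the forward cone. Let its stress tensor be a symmetric, conserved and covariant local field, that is, an operator valued tempered distribution. We assume that $W[g]$ is diffeomorphism invariant, and that its second variation at separated points is $-\frac14\langle T_{ab}T_{cd}\rangle$, with the correlator connected. We make no assumption about couplings, a mass gap, an IR fixed point or the number of species. We will prove the following.

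\emph{In any such theory, $M_2^2(q^2)$ and $M_0^2(q^2)$ have finite limits as $q\to0$. In particular, the theory cannot induce a graviton mass, a filter of the form (\ref{res}), or even a logarithmic vanishing of $G_N$.}

The starting point is the spectral representation of the stress tensor, familiar from induced gravity and linear response theory \cite{adler,cfl,amm,bkn}. We write it using the polynomials $\Pi^{(J)}(k)=(k^2)^2P^{(J)}(k)$:
\eq{kl}{\langle T_{ab}(x)T_{cd}(0)\rangle=\sum_{J=0,2}\int d\sigma_J(s)\int\frac{d^3k}{(2\pi)^32\omega}\,e^{ik\cdot x}\,\Pi^{(J)}_{abcd}(k),\qquad\omega=\sqrt{\vec k^2+s}.}
The measures $\sigma_J$ are positive and grow at most polynomially. Only $\sigma_0$ can have an atom at $s=0$ (see \cite{guo} and appendix A). The conventional spectral measures are $s^2d\sigma_J$, so at this stage $\sigma_J$ might have infinite weight near $s=0$.

The key observation is that the energy density forbids this. We have $\Pi^{(2)}_{0000}=\frac23|\vec k|^4$ and $\Pi^{(0)}_{0000}=\frac13|\vec k|^4$, neither of which is suppressed at small $s$. Smearing $T_{00}$ with a Gaussian $\varphi$ in space and time gives the variance
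\eq{var}{\langle T_{00}(\varphi)^2\rangle=\int\Bigl(\frac23d\sigma_2+\frac13d\sigma_0\Bigr)\int\frac{d^3k}{(2\pi)^32\omega}\,|\vec k|^4\,|\tilde\varphi(\omega,\vec k)|^2.}
The left side is the squared norm of a state, and is finite. The inner integral is continuous and strictly positive on any interval $0\le s\le s_0$, so it is bounded below there. Hence
\eq{fin}{\sigma_2([0,s_0])<\infty,\qquad\sigma_0([0,s_0])<\infty.}

It follows that, for a large enough integer $N$, the integrals
\eq{DJ}{D_J(q^2)=\int_{s\le s_0}\frac{d\sigma_J(s)}{q^2+s}+\int_{s>s_0}\Bigl(-\frac{q^2}{s}\Bigr)^N\frac{d\sigma_J(s)}{q^2+s}}
converge. The Fourier transform of $\sum_Jq^4D_JP^{(J)}$ agrees at separated points with the Euclidean continuation of (\ref{kl}). A distribution supported at one point has a polynomial Fourier transform, so
\eq{ker}{q^2\bigl[M_2^2P^{(2)}-2M_0^2P^{(0)}\bigr]=C(q)-q^4\bigl[D_2P^{(2)}+D_0P^{(0)}\bigr],}
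where the polynomial $C$ contains all contact terms and the classical action.

The other terms in (\ref{ker}) are transverse and rotationally covariant, so $C=c_2(q^2)P^{(2)}+c_0(q^2)P^{(0)}$. Taking $q$ along the fourth axis, the components $C_{1212}$ and $C_{1122}$ show that $c_2$ and $c_0$ are polynomials in $q^2$. Letting $q\to0$ along any unit vector $n$ gives $n_aC_{abcd}(0)=0$. Thus $C(0)=0$, and both $c_J$ are divisible by $q^2$. We conclude that
\eq{nogo}{M_2^2=\mathcal P_2(q^2)-q^2D_2(q^2),\qquad M_0^2=\mathcal P_0(q^2)+\tfrac12q^2D_0(q^2),}
with polynomials $\mathcal P_J$. Since $q^2/(q^2+s)\le1$, (\ref{fin}) and dominated convergence give $q^2D_J\to\sigma_J(\{0\})$ as $q\to0$. Both limits are finite, which completes the proof.

Comparing (\ref{adm}) with (\ref{nogo}) gives $d\sigma_2=d\nu/s$. The condition for degravitation, $\int d\nu/s=\infty$, is thus the condition that the smeared energy density have infinite variance. Positivity of the graviton propagator permits this, but positivity of the matter Hilbert space does not.

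The theorem does not forbid a large but finite suppression of $G_N$. Nor does it apply to graviton loops, to a gravitating bulk as in \cite{dgp}, or to anti-de Sitter space, where matter loops can give the graviton a mass \cite{porrati}.

\section{The filter function of a non-local scalar field}

We now turn to the class of theories considered in \cite{patil}, allowing also for a curvature coupling:
\eq{act}{S=\frac12\int d^4x\sqrt g\;\phi\,u(\Delta)\,\phi,\qquad\Delta=-\nabla^2+\xi R.}
The integral over $\phi$ is Gaussian, so $W=\frac12\Tr F(\Delta)$ exactly, with $F=\ln u$. In appendix B we expand this to second order in $h$ and to all orders in $q$. For $\xi=0$ the result is
\eq{main}{M_J^2(q^2)=M^2-\frac1{96\pi^2}\int_0^\infty dx\,F(x)\,w_J\Bigl(\frac{4x}{q^2}\Bigr),}
where $w_2(z)=w_0(z)=1$ for $z>1$, and
\eq{win}{w_2(z)=1-(1-z)^{3/2},\qquad w_0(z)=w_2(z)+\frac94\,\frac{z^2}{\sqrt{1-z}}\qquad(z<1).}
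For smooth $F$, this is equivalent to the form factors of Barvinsky and Vilkovisky \cite{bv}, which have been applied to spectral actions in \cite{klv}. The form (\ref{main}) lets us treat functions that are singular at $x=0$, and solve for $F$.

In the calculation of \cite{patil}, the integral over loop momenta is cut off in the IR by hand. In (\ref{main}) the external momentum supplies the cut-off, and its shape $w_J$ is fixed. Differentiating (\ref{win}) also shows that the two channels are related by
\eq{rel}{M_0^2=M_2^2-3q^2\frac{d^2}{d(q^2)^2}\bigl(q^2M_2^2\bigr).}

\subsection{Scheme independence}

Let $F$ be smooth for $x>0$, with $\int_0x|F|\,dx<\infty$. Fix Newton's constant by a measurement at some momentum $q_0$, and consider the differences $M_J^2(q^2)-M_2^2(q_0^2)$. By (\ref{main}), they are integrals of $F$ against weights that are integrable, are $O(x)$ as $x\to0$, and vanish identically for $4x>\max(q^2,q_0^2)$.

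Now take any family of smooth regulated functions that converges to $F$ locally uniformly on $x>0$, and in $L^1(x\,dx)$ near the origin. The differences then converge, and the limit does not depend on the family. In the ultraviolet this covers smooth mode cut-offs. For locally bounded $u$ it also covers the proper time cut-off, up to an additive constant in $F$. Such a constant contributes a term proportional to $q^2$, which renormalizes the local curvature squared couplings. In the IR it covers $F(x)\to F(x+\epsilon)$ whenever $|F|$ is monotonic near the origin.

If $F\le0$ near the origin, we obtain a sharp criterion. As $q\to0$, $w_2(4x/q^2)$ increases to $1$ at every $x$. By monotone convergence, \emph{the field degravitates if and only if}
\eq{crit}{\int_0dx\,\ln u(x)=-\infty.}

\subsection{Examples}

An ordinary massless scalar, $F=\ln x$, adds $q^2\ln q^2/(960\pi^2)$ to $M_2^2$, which is the standard result. This is negligible far below the Planck scale. From now on we write $u=xe^{f(x)}$ and, around flat space, keep only the contribution of $f$. The resulting formulae are exact for $u=e^{f}$.

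The model of \cite{patil} has $f=-m^2/x$. The difference of two values of (\ref{main}) is then a Frullani integral, and
\eq{log}{M_2^2(q^2)=M_2^2(q_0^2)+\frac{m^2}{96\pi^2}\ln\frac{q_0^2}{q^2}.}
Of the two functional forms found in \cite{patil}, the logarithm is therefore the correct one. The massive gravity filter obtained there, with its term $m^4/q^2$, cannot arise because $W$ is linear in $m^2$. For the proposed value $m\sim10^{-3}$ eV, halving $G_N$ would require $\ln(q_0^2/q^2)>10^{63}$.

A stronger singularity does give a power law. Take
\eq{pow}{u(x)=x\,e^{-(m^2/x)^p},\qquad1<p<2.}
The integral (\ref{main}) now converges at both ends without a regulator. Integration by parts gives $\int_0^\infty z^{-p}w_2\,dz=3B(2-p,\frac32)/(2p-2)$, where $B$ is the Euler beta function. Using (\ref{rel}) for the scalar channel, we find
\eq{powres}{M_2^2=M^2\bigl[1+(L^2q^2)^{\alpha-1}\bigr],\qquad M_0^2=M^2\bigl[1+(1+3\alpha-3\alpha^2)(L^2q^2)^{\alpha-1}\bigr],}
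with
\eq{Ldef}{\alpha=2-p,\qquad L^{2-2p}=\frac{4^{p-1}B(2-p,\frac32)}{64\pi^2(p-1)}\,\frac{m^{2p}}{M^2}.}
This is exactly the filter (\ref{res}), for every $0<\alpha<1$. The DGP filter arises at $p=3/2$, with $L=32\pi M^2/m^3$.

\section{Realizing every admissible filter}

\subsection{The inverse problem}

Equation (\ref{main}) can be inverted in closed form.

\emph{Let $\nu$ define an admissible filter (\ref{adm}) with no atom at $s=0$. Then this filter is induced by one minimally coupled scalar with}
\eq{inv}{f(x)=-960\pi^2\int d\nu(s)\,\frac{s^{3/2}}{(s+4x)^{7/2}}.}

To prove this, first let $\nu$ be a unit atom at $s>0$. We use the equivalent form of (\ref{main}) derived in appendix B,
\eq{feyn}{M_2^2-M^2=\frac1{16\pi^2q^2}\int_0^1dt\,\Bigl[Q\bigl(t(1-t)q^2\bigr)-Q(0)\Bigr],\qquad Q(y)=\int_0^\infty dx\,x\,F(x+y),}
with $F=f$. Since $Q''=f$ and $Q$ vanishes at infinity, $Q(y)=-16\pi^2s^{3/2}(s+4y)^{-3/2}$. Substituting $v=2t-1$,
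\eq{tint}{\int_0^1\frac{s^{3/2}\,dt}{[s+4t(1-t)q^2]^{3/2}}=\int_0^1\frac{s^{3/2}\,dv}{(s+q^2-q^2v^2)^{3/2}}=\frac{s}{s+q^2}.}
Hence $M_2^2-M^2=1/(q^2+s)$, as required. For general $\nu$, we insert (\ref{inv}) into (\ref{main}) and exchange the two integrals. This is allowed because the integrand has a fixed sign, and it gives (\ref{adm}). Since the result is finite and $w_2\simeq3z/2$ at small $z$, we also have $\int_0x|f|\,dx<\infty$, so the argument of section V\,A applies.

A hard mass $m_g$ is obtained by placing an atom of weight $M^2m_g^2$ at $s>0$ and letting $s\to0$ at fixed $q$. By (\ref{rel}), both $M_2^2$ and $M_0^2$ then tend to $M^2(1+m_g^2/q^2)$. This is the linearization of the filtered Einstein equation proposed in \cite{patil}. That equation can therefore be induced by loops, although it requires a different kinetic function from the one used there.

\subsection{Removing the ghost}

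For an admissible filter, $q^2M_2^2$ is concave in $q^2$. By (\ref{rel}), a single minimally coupled field then has $M_2^2\le M_0^2<\infty$, and the ghost of section II is present. It can be removed within the class (\ref{act}).

\emph{Let (\ref{inv}) define a degravitating filter. Take two scalars, each with $f/2$ in place of $f$, and with curvature couplings $+\xi$ and $-\xi$, for any $\xi\ne0$. When the IR regulator is removed, the exchange amplitude at each $q\neq0$ becomes}
\eq{fp}{\mathcal A=\frac{T_{ab}T'_{ab}-\frac13TT'}{q^2M_2^2(q^2)},}
\emph{with $M_2^2$ given by (\ref{adm}).}

To see this, regulate both fields by $f(x)\to f(x+\epsilon)$. Appendix B shows that $M_2^2$ is a polynomial of degree one in $\xi$, and $M_0^2$ a polynomial of degree two. The linear terms cancel between the two fields. The filter is thus unchanged, while $M_0^2$ acquires the extra term
\eq{xi2}{\delta M_0^2=\frac{3\xi^2q^2}{16\pi^2}\int_0^\infty dx\,f'(x+\epsilon)\,(1-\beta),}
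where $\beta=\sqrt{1-4x/q^2}$ for $4x<q^2$, and $\beta=0$ otherwise. Now $f'\ge0$ by (\ref{inv}), and $1-\beta\ge2x/q^2$ for $x\le x_0=q^2/4$. Therefore
\eq{xibound}{\delta M_0^2\ge\frac{3\xi^2}{8\pi^2}\int_0^{x_0}dx\,xf'(x+\epsilon)=\frac{3\xi^2}{8\pi^2}\Bigl[x_0f(x_0+\epsilon)-\int_0^{x_0}dx\,f(x+\epsilon)\Bigr].}
By (\ref{crit}), the right side tends to $+\infty$ as $\epsilon\to0$, while the rest of $M_0^2$ stays finite. The second term of (\ref{amp}) vanishes in the limit, which proves (\ref{fp}). The same bound applies to the hard mass, with $s$ as the regulator.

The amplitude (\ref{fp}) is a positive superposition of Fierz--Pauli exchanges. For the power law (\ref{pow}), it is the amplitude of the resonant graviton of \cite{dvali,dhk}. In those theories the Fierz--Pauli structure is put in by hand. Here it is enforced by the same IR divergence that makes $G_N$ vanish. As required by \cite{np}, the amplitude has the usual van Dam--Veltman--Zakharov discontinuity at short distances.

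\section{Non-linear degravitation -- a toy model}

The results so far concern linear response, but a large CC is not a small perturbation. For the model (\ref{pow}), the response of a maximally symmetric space can be found without linearizing. We set $\xi=0$ and allow instead a coupling to the Gauss--Bonnet density,
\eq{gbop}{\Delta=-\nabla^2+\ell^2\GB,\qquad\GB=R^2-4R_{ab}R^{ab}+R_{abcd}R^{abcd}.}
Around flat space, $\GB$ starts at second order in $h$ and is a total derivative. It therefore drops out of the quadratic action, and (\ref{powres}) holds for every $\ell$.

On a closed manifold of volume $V$ with $\Delta>0$, we have $W=\frac12\ln\det\Delta+W_f$, where
\eq{zeta}{W_f=-\frac{m^{2p}}2\,\zeta_\Delta(p),\qquad\zeta_\Delta(p)=\frac1{\Gamma(p)}\int_0^\infty d\tau\,\tau^{p-1}\Bigl[\Tr e^{-\tau\Delta}-\frac V{16\pi^2\tau^2}\Bigr].}
The bracket is $O(1/\tau)$ at small $\tau$ and $O(1/\tau^2)$ at large $\tau$, so the integral converges for $1<p<2$. The only subtraction needed to define $\Tr\Delta^{-p}$ is proportional to $V$, and is absorbed in $\rho$. We now leave $\rho$ arbitrary.

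Euclidean de Sitter space is a sphere of radius $1/H$, with $V=8\pi^2/(3H^4)$, $R=12H^2$ and $\GB=24H^4$. By symmetry, $\delta\Gamma/\delta g^{ab}$ is a constant multiple of $g_{ab}$. The full field equations thus reduce to stationarity under changes of the radius:
\eq{fried}{\rho=3M^2H^2-\frac{dW}{dV}.}
The eigenvalues of $\Delta$ are $H^2[j(j+3)+\vartheta]$, with $j\ge0$ and $\vartheta=24\ell^2H^2$. Let $Z(\vartheta)$ denote $\zeta(p)$ for the operator $-\nabla^2+\vartheta$ on the unit sphere, with the constant mode omitted from the trace. This function is smooth for $\vartheta\ge0$. The ordinary determinant grows only logarithmically as $H\to0$, and contributes $O(H^4)$ to (\ref{fried}).

\subsection{The filter alone is not enough}

For $\ell=0$, the constant mode has eigenvalue zero in every metric. It adds a metric independent constant to the regulated $W_f$, which we drop. Then $W_f=-\frac12(m/H)^{2p}Z(0)$, and (\ref{fried}) becomes
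\eq{dt}{\rho=3M^2H^2+\frac{3p\,Z(0)}{32\pi^2}\,m^{2p}H^{2\alpha}+O(H^4).}
This has the form of the modified Friedmann equation postulated by Dvali and Turner \cite{dt}. By (\ref{Ldef}), the ratio of the second term to the first is a constant times $(LH)^{2\alpha-2}$. For $\rho\gg M^2/L^2$, the only solution with sub-Planckian curvature is therefore the usual one, $H^2\simeq\rho/(3M^2)$.

Thus $G_N(0)=0$ does not imply that a large CC is screened, contrary to the expectation of \cite{patil}. Such a source creates a horizon far smaller than $L$, and no non-constant mode is long enough to be filtered.

\subsection{Screening by the constant mode}

For $\ell\ne0$, the constant mode has eigenvalue $24\ell^2H^4$ and probes the singularity of $f$. Defining $\mu^4=m^2/(24\ell^2)$, we have exactly
\eq{wgb}{W_f=-\frac12\Bigl(\frac\mu H\Bigr)^{4p}\bigl[1+\vartheta^pZ(\vartheta)\bigr].}
The field equation (\ref{fried}) becomes
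\eq{screen}{\rho=3M^2H^2+\rho_s\bigl[1+O(\vartheta^p)\bigr]+O(H^4),\qquad\rho_s=\frac{3p}{16\pi^2}\,\mu^4\Bigl(\frac\mu H\Bigr)^{4(p-1)}.}
Take $\mu\ll M$ and $\ell\mu\ll1$. The right side is continuous in $H$, is close to $3M^2\mu^2$ at $H=\mu$, and diverges as $H\to0$ because $p>1$. Hence \emph{for every $\rho$ above a threshold of about $3M^2\mu^2$, there is a de Sitter solution with $H<\mu$.} Well above the threshold,
\eq{seesaw}{H\simeq\mu\Bigl(\frac{3p\,\mu^4}{16\pi^2\rho}\Bigr)^{\frac1{4(p-1)}}.}
The curvature decreases as the vacuum energy grows. No cancellation between parameters is involved, and at fixed $p$ a change of $\rho$ by a factor of order one changes $H$ by a factor of order one. For $p=3/2$ and $\rho=M^4$, the observed expansion rate corresponds to a value of $\mu$ of a few tens of MeV. At $p=1$, $\rho_s$ is a constant and merely shifts $\rho$. The example of \cite{patil} thus lies exactly at the boundary of both (\ref{powres}) and (\ref{seesaw}).

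It remains to check that local sources gravitate normally. Consider any metric on a closed connected manifold with Euler number $\chi>0$. The average of $\GB$ is $\bar\GB=32\pi^2\chi/V$. The lowest eigenvalue of $-\nabla^2$ is simple and isolated, so analytic perturbation theory \cite{kato} gives
\eq{lam0}{\lambda_0=\ell^2\bar\GB-\frac{\ell^4}V\,\mathcal I+O(\ell^6),\qquad\mathcal I=\int d^4x\sqrt g\,(\GB-\bar\GB)\frac1{-\nabla^2}(\GB-\bar\GB).}
Now let $\ell\to0$ at fixed $\mu$. The other eigenvalues stay away from zero, so they contribute $O(m^{2p})=O(\ell^{2p})$ to $W_f$. Therefore
\eq{wgen}{W_f=-\frac12\Bigl(\frac{3\mu^4V}{4\pi^2\chi}\Bigr)^p-\frac{\ell^2\rho_s}{\bar\GB}\,\mathcal I+O(\ell^{2p}),\qquad\rho_s=\frac p{2V}\Bigl(\frac{3\mu^4V}{4\pi^2\chi}\Bigr)^p.}
The expansion may be differentiated along smooth families of metrics. Its leading term depends on the metric only through $V$. In the limit, $W_f$ replaces $\rho$ by $\rho-\rho_s$ in the full non-linear Einstein equations and has no other effect.

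The first correction is easily evaluated on the sphere, where $\delta\GB=4H^2\delta R$. It vanishes at quadratic order for transverse traceless modes. For a conformal mode $g\to e^{2\psi}g$ with $-\nabla^2\psi=\kappa\psi$ and $\kappa>0$, we have $\delta R=6(\kappa-4H^2)\psi$. Through order $\ell^2$, and omitting the ordinary determinant,
\eq{conf}{\Gamma^{(2)}=-3(\kappa-4H^2)\Bigl[M^2+8\rho_s\ell^2\,\frac{\kappa-4H^2}\kappa\Bigr]\int d^4x\sqrt g\,\psi^2.}
Inside the horizon, $M_0^2$ is thus shifted by $8\rho_s\ell^2$. Linearized GR is recovered when $\rho\ell^2\ll M^2$, and in this regime the filter scale $L$ lies far outside the horizon. The bracket in (\ref{conf}) vanishes at $\kappa\simeq32\rho\ell^2H^2/M^2$, which signals a very light tachyonic scalar. The solution is therefore metastable, with a growth time of about $3M^2/(32\rho\ell^2)$ Hubble times.

Mechanisms of this type are known. The closest is that of Batra, Hinterbichler, Hui and Kabat \cite{bhhk}, who found a classical see-saw for a local scalar with a linear potential and a $\phi^2\GB$ coupling. Their law $H^4\propto1/\rho$ corresponds to $p=2$ in (\ref{seesaw}), and their model has a similar decoupling limit and metastability. The Gauss--Bonnet term plays a related role in \cite{bss,kp}, and effective actions non-linear in the volume appear in \cite{tv}. What is new here is that the screening comes from the determinant that induces the filter, with no potential, source or global variable added.

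\section{Conclusions}

We have answered the question of \cite{patil} at the level of linear response around flat space. No unitary local field theory degravitates. Non-local scalar determinants do, with a scheme independent filter given by (\ref{main}). They realize every filter that graviton unitarity allows, with the hard mass as a limit, and two fields suffice for a ghost free amplitude. Beyond linear response, the resonance filter does not by itself screen a large CC, but the field that induces it does so once it is coupled to the Gauss--Bonnet density.

These results do not solve the CC problem. By section IV, our fields cannot arise from a unitary four dimensional field theory with a local stress tensor, so their origin is open. The ghost free construction holds at quadratic order around flat space. We have not extended it to curved space, where one of the two operators can have a negative eigenvalue, nor shown that it has a Vainshtein regime. The model of section VII uses a single field, requires $\rho>0$, and has a free scale $\mu$. It also retains the ordinary solution of large curvature, and we have not shown that cosmological evolution selects the screened one. Deciding this requires a real time formulation of the determinant.

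\section{Appendix A}

Here we justify (\ref{kl}). By positivity and the Bochner--Schwartz theorem, the Fourier transform of the connected Wightman function is a tempered measure, valued in non-negative hermitian forms on symmetric tensors. It is supported in the closed forward cone, and has no weight at $k=0$ because the vacuum is unique. By Lorentz covariance, it decomposes into invariant measures on the shells $k^2=-s$. Each is multiplied by a non-negative form $\mathcal W_{abcd}(k)$, which is transverse to $k$ and invariant under the little group of $k$.

For $s>0$, go to the rest frame. Transversality leaves only spatial components, which carry spin 2 and spin 0. By Schur's lemma, $\mathcal W$ is a non-negative combination of $P^{(2)}$ and $P^{(0)}$, or equivalently of $\Pi^{(2)}$ and $\Pi^{(0)}$.

For $s=0$, we need the statement that $\mathcal W\propto k_ak_bk_ck_d$. This is Theorem 2.3 of \cite{guo}, and we include a short proof based on Weinberg's little group argument \cite{w64}. Write $\mathcal W_{abcd}=\sum_nv^{(n)}_{ab}\bar v^{(n)}_{cd}$ with linearly independent tensors $v^{(n)}$. Invariance of $\mathcal W$ means that the little group acts on their span by unitary matrices. Null rotations act on tensors by unipotent matrices, and a matrix that is both unitary and unipotent is the identity. Each $v^{(n)}$ is therefore fixed by the null rotations.

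In an irreducible finite dimensional Lorentz representation, the only such vectors are multiples of the highest weight vector. Symmetric tensors form the representation $(1,1)\oplus(0,0)$, so $v^{(n)}$ is a combination of $k_ak_b$ and $\eta_{ab}$. Transversality removes $\eta_{ab}$. On the light cone $k_ak_bk_ck_d=3\Pi^{(0)}_{abcd}$, so this contribution is an atom of $\sigma_0$ at $s=0$.

\section{Appendix B}

Here we derive (\ref{main}), (\ref{feyn}) and (\ref{xi2}). We take $F$ to be regulated, so that it is smooth at the origin and decays at infinity. Write $\Delta=-\partial^2+V_1+V_2+\dots$, where $V_n$ is of order $n$ in a perturbation of momentum $q$. Let $x=k^2$ and $x'=(k+q)^2$. Second order perturbation theory gives
\eq{pt}{\Tr F(\Delta)\big|_2=\int\frac{d^4k}{(2\pi)^4}\Bigl[F'(x)\langle k|V_2|k\rangle+\frac12\,\frac{F'(x)-F'(x')}{x-x'}\,\bigl|\langle k+q|V_1|k\rangle\bigr|^2\Bigr].}
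After angular averaging, the measure becomes $x\,dx/(16\pi^2)$. Because flat space solves the field equations, $\Gamma^{(2)}$ does not depend on how the metric is parametrized at second order. Below, $h^2$ and $\psi^2$ stand for the spacetime integrals of $h_{ab}h_{ab}$ and $\psi^2$.

For the tensor channel, take $g=e^h$ with $h$ transverse and traceless. Then $\sqrt g=1$ and $\Delta=-\partial_ag^{ab}\partial_b+\xi R$. The scalar curvature vanishes at first order, and $\int R=-q^2h^2/4$ at second order. The first order vertex is $-h_{ab}k_ak_b$, and the angular average of $\langle k|V_2|k\rangle$ is $(x/8-\xi q^2/4)h^2$.

We write the divided difference in (\ref{pt}) as $\int_0^1dt\,F''(l^2+y)$, with $l=k+tq$ and $y=t(1-t)q^2$. The vertex is unchanged by the shift from $k$ to $l$, and its square averages to $l^4h^2/12$. Thus
\begin{eqnarray}
\Tr F\big|_2&=&\frac{h^2}{16\pi^2}\int_0^\infty dx\Bigl[\Bigl(\frac{x^2}8-\frac{\xi q^2x}4\Bigr)F'(x)+\frac{x^3}{24}\int_0^1dt\,F''(x+y)\Bigr]\nonumber\\
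&=&\frac{h^2}{64\pi^2}\Bigl\{\int_0^1dt\,[Q(y)-Q(0)]+\xi q^2\int_0^\infty dx\,F\Bigr\},\label{tens}
\end{eqnarray}
where we have integrated by parts. Equating half of (\ref{tens}) to $q^2(M_2^2-M^2)h^2/8$ gives (\ref{feyn}), together with a term linear in $\xi$. Finally, $Q(y)=\int dx\,F(x)\max(x-y,0)$, and
\eq{wder}{\int_0^1dt\,\max(x-y,0)-x=-\frac{q^2}6+\int_0^1dt\,\max(y-x,0)=-\frac{q^2}6\,(1-\beta^3),}
with $\beta$ as defined below (\ref{xi2}). This proves (\ref{main}) for $J=2$.

For the scalar channel, take $g_{ab}=e^{2\psi}\delta_{ab}$, for which (\ref{quad}) reads $\Gamma^{(2)}=-3M_0^2q^2\psi^2$. Set $\gamma=6\xi-1$. By the conformal covariance of $-\nabla^2+R/6$, the operator $\Delta$ is unitarily equivalent to
\eq{cop}{e^{-\psi}(-\partial^2)e^{-\psi}+\frac\gamma6R,\qquad R=-6e^{-2\psi}\bigl[\partial^2\psi+(\partial\psi)^2\bigr].}
The vertices are
\eq{cvert}{\langle k+q|V_1|k\rangle=-(x+x'-\gamma q^2)\,\psi,\qquad\langle k|V_2|k\rangle=(2x+q^2-3\gamma q^2)\,\psi^2.}
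The symmetry $k\to-k-q$ exchanges $x$ and $x'$. It lets us replace the second term of (\ref{pt}) by $-F'(x)(2x-\gamma q^2+d)^2\psi^2/d$, where $d=x'-x$ and the pole is treated as a principal value. The angular averages we need are $\langle d\rangle=q^2$ and
\eq{ang}{\Bigl\langle\frac1d\Bigr\rangle=\frac2\pi\,\mathrm{PV}\!\int_0^\pi\frac{\sin^2\theta\,d\theta}{q^2+2q\sqrt x\cos\theta}=\frac{1-\beta}{2x}.}
Collecting terms,
\eq{scal}{\Tr F\big|_2=\frac{\psi^2}{16\pi^2}\int_0^\infty dx\,F'(x)\bigl[K(x)-4x^2\bigr],\qquad K=2x^2-\gamma q^2x-\frac12(2x-\gamma q^2)^2(1-\beta).}
The term $-4x^2F'$ integrates to $8\int xF\,dx$. It is the induced vacuum energy multiplying the second order part of $\sqrt g=e^{4\psi}$, and it cancels against $\rho$. We are left with
\eq{m0}{M_0^2=M^2-\frac1{96\pi^2q^2}\int_0^\infty dx\,F'(x)K(x).}
The function $K$ is continuous and vanishes at $x=0$. For $\xi=0$, differentiation gives $K'(x)=-q^2w_0(4x/q^2)$, so integration by parts proves (\ref{main}) for $J=0$. In general, $K$ is quadratic in $\xi$, and the coefficient of $\xi^2$ is $-18q^4(1-\beta)$. This gives (\ref{xi2}).

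As a check, for $F=e^{-\tau x}$ and $\xi=0$, (\ref{tens}) and (\ref{scal}) reproduce the heat trace of \cite{bv} at second order in the metric perturbation.

\begin{thebibliography}{99}
\bibitem{weinberg} S.~Weinberg, Rev.\ Mod.\ Phys.\ {\bf 61}, 1 (1989).
\bibitem{dgs} G.~Dvali, G.~Gabadadze and M.~Shifman, Phys.\ Rev.\ D {\bf 67}, 044020 (2003).
\bibitem{addg} N.~Arkani-Hamed, S.~Dimopoulos, G.~Dvali and G.~Gabadadze, arXiv:hep-th/0209227.
\bibitem{dvali} G.~Dvali, New J.\ Phys.\ {\bf 8}, 326 (2006).
\bibitem{dhk} G.~Dvali, S.~Hofmann and J.~Khoury, Phys.\ Rev.\ D {\bf 76}, 084006 (2007).
\bibitem{dgp} G.~Dvali, G.~Gabadadze and M.~Porrati, Phys.\ Lett.\ B {\bf 485}, 208 (2000).
\bibitem{patil} S.~P.~Patil, ``On Semi-classical Degravitation and the Cosmological Constant Problems,'' arXiv:1003.3010.
\bibitem{barvinsky} A.~O.~Barvinsky, arXiv:hep-th/0304229.
\bibitem{bv} A.~O.~Barvinsky and G.~A.~Vilkovisky, Nucl.\ Phys.\ B {\bf 333}, 471 (1990).
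\bibitem{gs} E.~V.~Gorbar and I.~L.~Shapiro, JHEP {\bf 02}, 021 (2003).
\bibitem{maggiore} M.~Maggiore, ``Perturbative loop corrections and nonlocal gravity,'' arXiv:1603.01515.
\bibitem{jmm} M.~Jaccard, M.~Maggiore and E.~Mitsou, Phys.\ Rev.\ D {\bf 88}, 044033 (2013).
\bibitem{np} F.~Niedermann and A.~Padilla, arXiv:1706.04778.
\bibitem{guo} J.~Guo, ``A Spectral Criterion for Emergent Gravity,'' arXiv:2607.21621.
\bibitem{ssv} R.~L.~Schilling, R.~Song and Z.~Vondra\v cek, {\it Bernstein Functions: Theory and Applications} (de Gruyter, 2012), chapters 6 and 7.
\bibitem{adler} S.~L.~Adler, Rev.\ Mod.\ Phys.\ {\bf 54}, 729 (1982).
\bibitem{cfl} A.~Cappelli, D.~Friedan and J.~I.~Latorre, Nucl.\ Phys.\ B {\bf 352}, 616 (1991).
\bibitem{amm} P.~R.~Anderson, C.~Molina-Par\'\i s and E.~Mottola, arXiv:gr-qc/0209075.
\bibitem{bkn} P.~Betzios, E.~Kiritsis and V.~Niarchos, arXiv:2010.04729.
\bibitem{porrati} M.~Porrati, arXiv:hep-th/0112166.
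\bibitem{klv} M.~A.~Kurkov, F.~Lizzi and D.~Vassilevich, arXiv:1312.2235.
\bibitem{dt} G.~Dvali and M.~S.~Turner, arXiv:astro-ph/0301510.
\bibitem{kato} T.~Kato, {\it Perturbation Theory for Linear Operators} (Springer, 1976), chapter VII.
\bibitem{bhhk} P.~Batra, K.~Hinterbichler, L.~Hui and D.~Kabat, ``Pseudo-redundant vacuum energy,'' arXiv:0801.4526.
\bibitem{bss} F.~Bauer, J.~Sol\`a and H.~\v Stefan\v ci\'c, arXiv:1006.3944.
\bibitem{kp} N.~Kaloper and A.~Padilla, Phys.\ Rev.\ Lett.\ {\bf 118}, 061303 (2017).
\bibitem{tv} T.~R.~Taylor and G.~Veneziano, Phys.\ Lett.\ B {\bf 228}, 311 (1989).
\bibitem{w64} S.~Weinberg, Phys.\ Rev.\ {\bf 134}, B882 (1964).
\end{thebibliography}

\end{document}
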